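# Linear-T Microwave Conductivity of a d-wave Superconductor from Defects of Distributed Strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the microwave conductivity of a d-wave superconductor whose defects have an arbitrary distribution of scattering strengths. If the distribution has a smooth nonzero density at resonance, the self-consistent t-matrix approximation gives an energy-independent relaxation rate. The conductivity is then a single Lorentzian with constant width and a weight linear in $T$, a form long thought to be out of reach of point scatterers. Conversely, this form forces a nonzero density at resonance, and so excludes every finite mixture of species. Other distributions produce all exponents between 0 and 2. In the dilute limit the linear law extends to mirror-symmetric defects of any finite range, with order parameter suppression included, and the vertex corrections vanish as $T\to0$.

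## I. Introduction

Below about 20 K, the microwave conductivity of clean YBCO crystals is close to a Lorentzian whose width is independent of temperature and whose weight is roughly linear in $T$ [1,2]. The weight is that expected of nodal quasiparticles. The width is harder to understand, because it calls for a constant scattering rate in a system whose density of states vanishes linearly.

Hirschfeld, Putikka and Scalapino (HPS) [3] derived a Drude-like formula for identical point scatterers. They found $\sigma\sim T^2$ in the unitary limit and $\sigma\sim T^0$ in the Born limit. They left the linear law open, and argued that analyticity forbids a constant rate when there is particle-hole symmetry.

Intermediate phase shifts were examined later [4], but Berlinsky et al. [5] found that no single phase shift fits the data. Order parameter holes [6] and extended impurities with vertex corrections [7,8] improve the fits over a temperature window. Linear behavior has also been seen numerically in finite inhomogeneous systems [9], and line defects have been proposed as its source [10]. To our knowledge, no asymptotically linear law has been derived for dilute localized defects.

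Three earlier ideas are close to ours. Berlinsky et al. attributed the constant rate to a variety of scatterers, without giving a model. Exactly Lorentzian disorder gives a constant level width in Lloyd-type models [11] and in the coherent potential theory of Dynes superconductors [12]. Nandkishore et al. [13] averaged over nearly resonant wells to obtain a finite density of states and scattering rate at a three-dimensional Dirac point.

Here we generalize the HPS theory to an arbitrary distribution of defects, and ask:

1) Can point scatterers give a Drude conductivity linear in $T$?

2) Which distributions do so, and what other power laws are possible?

3) Does the law survive a finite defect range, order parameter suppression and vertex corrections?

4) How much of the data does it account for?

Section II sets up the response, keeping the particle-hole asymmetric self-energy that HPS dropped. Section III derives the linear law and its converse. Section IV treats extended defects. Section V discusses experiment, and Section VI gives our conclusions.

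## II. Electromagnetic response: formalism

We take a cylindrical Fermi surface with density of states $N_0$ per spin, and $H=\xi\tau_3+\Delta_\phi\tau_1$ with $\Delta_\phi=\Delta_0\cos2\phi$. We set $\hbar=k_B=1$. The defects have density $n_i$, and $\Gamma=n_i/\pi N_0$. The cotangent $c$ of the phase shift varies from defect to defect with probability distribution $\mu(dc)$. Below, $C$ denotes positive constants independent of $\Gamma$, $T$, $\omega$ and $\Omega$.

For ${\rm Im}\,z>0$, define

$$g(z)=\Big\langle \frac{z}{\sqrt{z^2-\Delta_\phi^2}}\Big\rangle_\phi\equiv N-iM, \tag{1}$$

where the root has positive imaginary part. This is a complete elliptic integral. It is bounded apart from logarithmic singularities at $\pm\Delta_0$. Its real part $N$ is positive, and is bounded away from zero outside any neighborhood of $z=0$. With $u=-iz$,

$$g=\frac{2u}{\pi\Delta_0}\ln\frac{4\Delta_0}{u}+O\Big(\frac{|u|^3}{\Delta_0^3}\ln\frac{\Delta_0}{|u|}\Big), \tag{2}$$

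and the expansion may be differentiated. For small real $\omega>0$ it gives $N\simeq\omega/\Delta_0$ and $M\simeq(2/\pi)N\ln(4\Delta_0/\omega)$, so that $N/M\to0$.

The self-consistent t-matrix self-energy is $\Sigma={\rm diag}(\Sigma_+,\Sigma_-)=\Sigma_0+\Sigma_3\tau_3$, with

$$\Sigma_\pm=\Gamma\int\frac{\mu(dc)}{ig(\tilde\omega)\pm c},\qquad \tilde\omega=\omega-\Sigma_0 . \tag{3}$$

The term $\Sigma_3$ drops out of $g$. Indeed $|{\rm Im}\,\Sigma_3|<{\rm Im}\,\tilde\omega\le{\rm Im}\sqrt{\tilde\omega^2-\Delta_\phi^2}$, so shifting $\xi$ by $\Sigma_3$ crosses no pole. By Schwarz's lemma, Eq. (3) has at most one solution $\tilde\omega$ in the upper half plane.

The electron and hole rates $r_\pm=-2\,{\rm Im}\,\Sigma_\pm$ are Poisson integrals of $\mu$:

$$r_\pm=2\pi\Gamma P(\mp M,N),\qquad P(x,y)=\frac1\pi\int\frac{y\,\mu(dc)}{(c-x)^2+y^2}. \tag{4}$$

Equation (4) contains the mechanism. A quasiparticle scatters mainly from the defects that resonate at its energy, those with $|c|\simeq M$ [14]. Their number is proportional to $N$ and each contributes a rate proportional to $1/N$, so the energy dependence cancels.

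Vertex corrections vanish by parity for point defects [15]. With $\omega'=\omega+\Omega$, the real part of the conductivity is

$$\sigma=\frac{ne^2}{m}\int d\omega\,\frac{f(\omega)-f(\omega')}{\Omega}\,S(\omega,\Omega),\qquad S=\frac\pi2\Big\langle\int d\xi\,{\rm Tr}\,A(\omega)A(\omega')\Big\rangle_\phi . \tag{5}$$

Here $A=G\Lambda G^\dagger/\pi$ is the spectral matrix, $G^{-1}=\omega-H-\Sigma$, and $\Lambda={\rm diag}(r_+,r_-)/2$.

To control the thermal tails we need a bound valid for every $\mu$ when $\Gamma\ll\Delta_0$:

$$S(\omega,\Omega)\le\frac{C}{\Gamma}\,h(\omega)h(\omega'),\qquad h(\omega)=1+\ln^+\frac{\Delta_0}{\big||\omega|-\Delta_0\big|}. \tag{6}$$

To derive it, let $r_m=\min r_\pm$. Equation (4) gives $r_m\ge\Gamma N/C(1+|g|)^2$. Since $\|A\|\le2/\pi r_m$ and $\langle\int d\xi\,{\rm Tr}A\rangle_\phi=2N$, we obtain $S(\omega,0)\le C(1+|g|)^2/\Gamma$.

Now $g(\tilde\omega)$ is bounded unless $\tilde\omega$ is near $\pm\Delta_0$. There $N\ge1/C$, so $|\tilde\omega-\omega|\le C\Gamma$ and ${\rm Im}\,\tilde\omega\ge\Gamma/C(1+|g|)^2$. The second inequality caps the logarithmic singularity at $|g|\le C\ln(\Delta_0/\Gamma)$, and together with the first it gives $|g|\le Ch(\omega)$. The Schwarz inequality $S(\omega,\Omega)^2\le S(\omega,0)S(\omega',0)$ then yields Eq. (6).

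## III. Limiting cases

*Nonzero density at resonance.* Suppose that near $c=0$ the distribution has a Hölder-continuous density $p(c)$, with $p_0\equiv p(0)>0$. Elsewhere $\mu$ is arbitrary. By the Plemelj formula, the integrals in Eq. (3) tend to $\pm b-i\pi p_0$ as $g\to0$, where $b$ is the principal value of $\int\mu(dc)/c$. Away from $\tilde\omega=0$ they are bounded by $1/N$. Thus $\Sigma=O(\Gamma)$ everywhere, and $\tilde\omega=\omega+O(\Gamma)$. For $|\omega|\le\eta\Delta_0$ it follows that

$$\Sigma=-i\gamma+\Gamma b\,\tau_3+\delta\Sigma,\qquad \gamma=\pi\Gamma p_0,\qquad\|\delta\Sigma\|\le\epsilon\gamma, \tag{7}$$

where $\epsilon\to0$ as $\eta$ and $\Gamma/\Delta_0$ go to zero.

We next show that $\delta\Sigma$ has a small relative effect on $S$ for any ratios of $\omega$, $\Omega$ and $\gamma$. Let $G_0$, $A_0$ and $S_0$ be the quantities with $\delta\Sigma=0$. For any vector $v$ we have $\|G_0^{-1}v\|\ge\gamma\|v\|$. Hence $\|G^{-1}v\|$ lies within a factor $1\pm\epsilon$ of $\|G_0^{-1}v\|$. Also $\Lambda$ lies between $(1\pm\epsilon)\gamma$. Since $v^\dagger A^{-1}v=\pi\|\Lambda^{-1/2}G^{-1}v\|^2$, we obtain the matrix inequalities

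$$\frac{1-\epsilon}{(1+\epsilon)^2}\,A_0\le A\le\frac{1+\epsilon}{(1-\epsilon)^2}\,A_0 . \tag{8}$$

The trace of a product of two positive matrices is monotone in each of them. Therefore $S=S_0[1+O(\epsilon)]$ whenever $|\omega|,|\omega'|\le\eta\Delta_0$.

In $S_0$ the term $\Gamma b\tau_3$ only shifts $\xi$. Using the resolvent identity and $\langle\int d\xi\,{\rm Tr}\,(z-H)^{-1}\rangle_\phi=-2\pi ig(z)$, we find

$$S_0=\frac12{\rm Re}\Big[\frac{g'+g^*}{2\gamma-i\Omega}-i\,\frac{g'-g}{\Omega}\Big]=\frac{\gamma}{4\gamma^2+\Omega^2}\Big[N+N'-2\gamma\frac{M'-M}{\Omega}\Big], \tag{9}$$

with $g=g(\omega+i\gamma)$ and $g'=g(\omega'+i\gamma)$. The leading term of Eq. (2) turns the last bracket into $2B/\pi\Delta_0$, where

$$B=\omega\beta+\omega'\beta'+\frac{2\gamma^2}{\Omega}(\beta'-\beta)+\frac{\gamma(\omega+\omega')}{2\Omega}\ln\frac{\omega'^2+\gamma^2}{\omega^2+\gamma^2} \tag{10}$$

and $\beta=\arctan(\omega/\gamma)$. Every term is nonnegative, and $B\ge\frac\pi4\max(|\omega|,|\omega'|,\gamma)$. For $\gamma\le\eta\Delta_0$, the remainder in Eq. (2) is therefore a relative error $O(\eta^2\ln\eta^{-1})$.

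It remains to bound the energies above $\eta\Delta_0$. Take $\Omega<\eta\Delta_0/2$. The energies below the cutoff contribute at least $\gamma T/C\Delta_0(\gamma^2+\Omega^2)$ to the integral in Eq. (5). By Eq. (6), the remaining energies make a relative contribution of at most

$$C(\Delta_0/T)^2(1+\Omega^2/\gamma^2)\,e^{-\eta\Delta_0/2T}.$$

Since $\eta$ is arbitrary, we conclude that

$$\frac{\sigma(\Omega,T)}{\sigma_{00}}\simeq\frac{2\gamma}{4\gamma^2+\Omega^2}\int d\omega\,\frac{f(\omega)-f(\omega')}{\Omega}\,B, \tag{11}$$

where $\sigma_{00}=ne^2/\pi m\Delta_0$ is Lee's universal value [16]. The relative error vanishes as $\gamma$, $\Omega$ and $T\ln(2+\Omega/\gamma)$ become small compared with $\Delta_0$, whatever their ratios.

The right side of Eq. (11) is the known conductivity for a phenomenological constant self-energy [5]. What is new is that it is the low-energy limit of the t-matrix theory for this whole class of distributions, which enter only through $p_0$.

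From Eq. (10), $B=\pi|\omega|+O(\gamma+\Omega)$. For $\gamma,\Omega\ll T$ we thus arrive at our main result,

$$\boxed{\;\sigma(\Omega,T)\simeq\frac{ne^2}{m}\,\frac{2\ln2\;T}{\Delta_0}\,\frac{\tau}{1+\Omega^2\tau^2},\qquad\frac1\tau=2\gamma=\frac{2n_ip_0}{N_0}.\;} \tag{12}$$

There is no logarithmic correction to the leading power. At $\Omega=0$, Eq. (11) becomes

$$\frac{\sigma(0,T)}{\sigma_{00}}\simeq\int d\omega\Big(-\frac{\partial f}{\partial\omega}\Big)\Big[1+\frac\omega\gamma\arctan\frac\omega\gamma\Big]. \tag{13}$$

This integral lies between $\pi\ln2\,(T/\gamma)$ and the same quantity plus one. The $T^2$ law required by analyticity, $1+\pi^2T^2/3\gamma^2$, is confined to $T\lesssim\gamma\propto n_i$.

Particle-hole asymmetry is not needed, since an even $\mu$ gives $\Sigma_3=0$. The obstruction noted by HPS holds for each fixed $c$, but the average over $c$ does not commute with the limit $\omega\to0$.

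*A solvable example.* For $p(c)=w/\pi(c^2+w^2)$, contour integration of Eq. (3) gives

$$\Sigma=-\frac{i\Gamma}{w+g(\tilde\omega)} \tag{14}$$

at all energies. The case $w=1$ describes uniformly distributed phase shifts, and $w=0$ is the unitary model of HPS. Here $\gamma=\Gamma/w$, and $\|\delta\Sigma\|/\gamma\le|g|/w$.

The rate is constant while $|g|\ll w$, and takes the unitary form when $|g|\gg w$. Up to logarithms, a constant-rate regime exists only if $\Gamma\ll w^2\Delta_0$. The same defects can therefore give a linear law in a clean sample and a quadratic law in a dirty one.

*Pure limit for arbitrary $\mu$.* Now let $\Gamma\to0$ at fixed $T$ and $\Omega/\Gamma$, so that $\tilde\omega\to\omega$. Put $\xi=E\cos\theta$ and $\Delta_\phi=E\sin\theta$. For $\omega>0$ the integral in $S$ concentrates on $E-\omega=O(\Gamma)$. There $G$ projects on a quasiparticle of electron weight $\cos^2(\theta/2)$, whose decay rate is

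$$r(\omega,\theta)=r_+\cos^2\frac\theta2+r_-\sin^2\frac\theta2 .$$

Such asymmetric rates are familiar from Ref. [17]. The integral over $E$ convolves two Lorentzians, and Eq. (6) allows us to take the limit under the $\omega$ integral. Negative energies contribute equally. The result is

$$\sigma=\frac{n_{qp}e^2}{m}\Big\langle\frac{r}{r^2+\Omega^2}\Big\rangle . \tag{15}$$

The average is over $\omega$ and $\theta$, with weight $(-\partial f/\partial\omega)|\omega|(\Delta_0^2-\omega^2\sin^2\theta)^{-1/2}$ wherever the root is real. At low temperature $n_{qp}/n\simeq2\ln2\,T/\Delta_0$. For $\omega\ll\Delta_0$ the $\theta$ integral gives

$$S\simeq N\,{\rm Re}\,\big[(r_+-i\Omega)(r_--i\Omega)\big]^{-1/2}. \tag{16}$$

This reduces to the HPS Drude formula when $r_+=r_-$, and corrects it otherwise.

Since $r\le2\Gamma/N$, we have $S(\omega,0)\ge N^2/2\Gamma$. Together with Eq. (6), this shows that every distribution obeys

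$$\frac{T^2}{C\Delta_0^2}\le\frac{m\Gamma}{ne^2}\,\sigma(0,T)\le C .$$

All intermediate exponents occur. Let $p(c)\simeq p_\alpha|c|^\alpha$ near zero, with $|\alpha|<1$. In Eq. (4), the values of $c$ farther than $\eta M$ from the peak contribute $O(NM^{\alpha-1})$, which is $o(M^\alpha)$. Hence $r_\pm\simeq2\pi\Gamma p_\alpha M^\alpha$, and

$$\sigma(0,T)\propto T^{1-\alpha}\ln^{-\alpha}(\Delta_0/T). \tag{17}$$

Up to logarithms, the Born and unitary laws of HPS are the two endpoints of this family.

*Converse.* We now assume nothing about $\mu$. In Eq. (15), the dc value measures $\langle1/r\rangle$ and the $\Omega^{-2}$ tail measures $\langle r\rangle$. Suppose both agree with the Drude form (12) as $T\to0$, for some finite nonzero $\tau$. That is, $\langle1/r\rangle\to\tau$ and $\langle r\rangle\to1/\tau$. We show that, with $p_0\equiv1/2\pi\Gamma\tau$,

$$\lim_{x\to0^+}\frac{\mu([0,x])}{x}=\lim_{x\to0^+}\frac{\mu([-x,0])}{x}=p_0 . \tag{18}$$

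The hypothesis gives $\langle(r-1/\tau)^2/r\rangle\to0$, so $\langle|r-1/\tau|\rangle\to0$ by the Schwarz inequality. Because $r$ is linear in $\cos\theta$, the same holds for $r_+$ and $r_-$ separately. In particular,

$$T^{-1}\int_T^{2T}|P(\pm M,N)-p_0|\,d\omega\to0 .$$

Change variable to $x=M(\omega)$, and write $N=y(x)\simeq\pi x/(2\ln x^{-1})$. The Jacobian is asymptotically constant on each interval $[T,2T]$. Summing over dyadic intervals gives

$$\int_0^XP(\pm x,y(x))\,dx=p_0X+o(X). \tag{19}$$

Take the upper sign and regard the left side as a double integral over $x$ and $c$. Call a pair near if $|x-c|\le\eta x$. For near pairs $y(x)/y(c)=1+O(\eta)$, while $\eta c/y(c)\to\infty$ as $c\to0$. For small $X$, the Poisson kernel integrated over near $x$ therefore equals $1+O(\eta)$ when $0<c\le(1-\eta)X$. It is at most $1+O(\eta)$ up to $c=(1+\eta)X$, and zero beyond.

Dropping all other pairs from Eq. (19) gives

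$$\mu\big((0,(1-\eta)X]\big)\le[1+O(\eta)]\,p_0X,$$

and likewise for negative $c$. An atom at $c=0$ is impossible, since $\int_0y\,x^{-2}dx$ diverges. Thus $\mu([-x,x])\le Cx$ for all $x$.

This bound shows in turn that the pairs which are not near contribute at most $C\eta^{-2}y(x)/x$ to $P$, which tends to zero. Equation (19) then gives the reverse inequality,

$$p_0X\le[1+O(\eta)]\,\mu\big((0,(1+\eta)X]\big)+o(X).$$

Letting $\eta\to0$ proves Eq. (18).

For a finite mixture of species, the ratios in Eq. (18) tend to zero or infinity. No such mixture can give Eq. (12) as a low-temperature law.

## IV. Lattice model for relaxation by extended defects

Consider a tetragonal lattice $d_{x^2-y^2}$ superconductor with four nodes $\mathbf k_j$ and nodal velocities $v_F$ and $v_\Delta$. A defect adds the potential

$$V(s)=U(s)\tau_3+D(s)\tau_1,$$

where $U$ and $D$ are real symmetric matrices on a finite cluster. This covers changes of site energies, hopping amplitudes and pair amplitudes. The parameter $s$ has a continuous density $\rho(s)$ on a finite interval, and all orientations of the defect are equally likely. We take $V(s)$ to be smooth in $s$ and invertible on a fixed subspace, its range, to which all matrices below are restricted.

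We work in the dilute limit, where the Kubo formula with ladder vertex corrections becomes the Boltzmann equation with the exact one-defect t-matrix [7,17].

We assume that the defect respects a diagonal reflection $R$, so that $U$ is even under $R$ and $D$ is odd, like the bulk gap. Then $Q=R\tau_3$ commutes with the Hamiltonian, while $\tau_2$ anticommutes with both.

Near zero energy, the spectral density of the clean propagator is $-{\rm Im}\,G=\nu|\omega|\Pi+O(\omega^2)$. Here $\nu=1/v_Fv_\Delta$ and $\Pi_{\mathbf{rr}'}=\frac14\sum_je^{i\mathbf k_j\cdot(\mathbf r-\mathbf r')}\tau_0$. The Kramers-Kronig relation then gives, for $\omega>0$,

$$t^{-1}=K(s)+(L+i)\nu\omega\,\Pi+O(\omega),\qquad K=V^{-1}-G(0), \tag{20}$$

with $L=(2/\pi)\ln(\Delta_0/\omega)$. The remainder has imaginary part $O(\omega^2)$.

A zero-energy resonance is a value $s_0$ at which $K$ is singular. In the sector $Q=+1$, $K$ is a real symmetric matrix, so a simple eigenvalue crossing zero is stable against small symmetric perturbations. We assume that there are finitely many resonances, that all are interior to the interval, and that $\rho(s_0)>0$ for at least one. At each, the zero eigenvalue in this sector is assumed simple, with real normalized eigenvector $\psi_+$, and

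$$\kappa=\psi_+^TK'(s_0)\psi_+\ne0,\qquad a=\psi_+^T\Pi\psi_+=\frac14\sum_j|\hat\psi_+(\mathbf k_j)|^2>0 .$$

Here $\hat\psi_+(\mathbf k)=\sum_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}\psi_+(\mathbf r)$ is a two-component spinor. The partner $\psi_-=i\tau_2\psi_+$ lies in the sector $Q=-1$ and crosses zero with slope $-\kappa$.

Near $s_0$, block inversion of Eq. (20) in each sector gives

$$t=\sum_\pm\frac{\varphi_\pm\varphi_\pm^T}{d_\pm}+O(1),\qquad d_\pm=\varphi_\pm^\dagger t^{-1}\varphi_\pm ,$$

where $\varphi_\pm=\psi_\pm+O(|s-s_0|+L\omega)$. Up to relative errors of this same order, ${\rm Im}\,d_\pm=\nu a\omega$ and $\partial_s{\rm Re}\,d_\pm=\pm\kappa$. The real part vanishes at $s-s_0=\mp\nu aL\omega/\kappa+O(\omega)$.

As a function of $s$, the squared amplitude $|t_{k'k}|^2$ therefore has two Lorentzian peaks, of width $O(\omega)$ and separation of order $L\omega$. Each integrates to order $1/\omega$. Their interference is bounded by a constant times $\int ds/|d_+d_-|=O(\ln L/L\omega)$, and the background contributes $O(L)$. Hence each resonance contributes

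$$\int ds\,\rho\,|t_{k'k}|^2=\frac{\pi\rho(s_0)}{|\kappa|\nu a\omega}\sum_\pm u_\pm(k)u_\pm(k')+o(1/\omega), \tag{21}$$

uniformly on the energy shell. Here $u_\pm(k)=|\chi_k^T\hat\psi_\pm(\mathbf k)|^2$, and $\chi_k$ is the real quasiparticle spinor.

The transition rate is $2\pi n_i\delta(E_k-E_{k'})$ times Eq. (21). The energy shell has measure $O(\omega)$, so the remainder changes the collision operator by $o(1)$ in norm. Three facts determine the leading part.

First, $\sum_{k'}\delta(\omega-E_{k'})u_\pm(k')\simeq\nu a\omega/\pi$. The energy therefore cancels from the scattering-out rate, which is $2\pi n_i\rho(s_0)(u_++u_-)/|\kappa|$.

Second, $\chi_k$ and $i\tau_2\chi_k$ form an orthonormal basis, so $u_++u_-=|\hat\psi_+(\mathbf k)|^2$. At low energy this is constant around each node. Averaging over orientations replaces it by $a$ at every node.

Third, $\psi_\pm$ is real, so $u_\pm(-k)=u_\pm(k)$. The scattering-in term then annihilates any function odd in $\mathbf k$, such as the quasiparticle current $e\nabla\xi_k$.

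The orientation-averaged collision operator preserves odd functions. On them it therefore tends to a multiple $1/\tau$ of the identity. The spectral weight is $2e^2\sum_k(-\partial f/\partial E_k)v_x^2$, with $\mathbf v=\nabla\xi_k$, and so as $T\to0$

$$\sigma\simeq\frac{2\ln2}{\pi}\,e^2\,\frac{v_F}{v_\Delta}\,T\,\frac{\tau}{1+\Omega^2\tau^2},\qquad\frac1\tau=2\pi n_i\sum_{s_0}\frac{\rho(s_0)\,a}{|\kappa|}. \tag{22}$$

The line is again a single Lorentzian, and the transport lifetime equals the quasiparticle lifetime. For a point defect we may take $s=c$, $\kappa=\pi N_0$ and $a=1$, which recovers Eq. (12).

The mirror symmetry matters. Without it, $K$ reduces near a resonance to $c_1\tau_3+c_2\tau_1$, with eigenvalues $\pm(c_1^2+c_2^2)^{1/2}$. This is the level repulsion of symmetry class CI [18]. Two parameters must then vanish together, so a generic one-parameter family misses the resonance and has $1/\tau=O(\omega)$.

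## V. Analysis

We have made no numerical fits, and compare only with published parameters. Berlinsky et al. [5] fitted the data of Ref. [2] with a constant plus a linear term,

$$\frac{1}{2\tau(\omega)}=0.33\ {\rm K}+0.69\ {\rm K}\times\frac{|\omega|}{\Delta_0},$$

and found this form inconsistent with any one kind of point scatterer.

It is the generic form in the present theory. If $p$ is smooth near zero, then

$$P(x,y)=p_0+p'(0)x+Jy+O(x^2+y^2),$$

where $J$ is the principal value of $\pi^{-1}\int[\mu(dc)-p_0\,dc]/c^2$. The term $p'(0)x$ enters $r_+$ and $r_-$ with opposite signs, and cancels from Eq. (16) at first order. The effective rate is therefore

$$\frac1{2\tau(\omega)}=\gamma+\pi\Gamma J\,\frac{|\omega|}{\Delta_0}+O(\Gamma M^2). \tag{23}$$

Adding weak scatterers raises the slope without changing $\gamma$. For $N_0\sim1\ {\rm eV}^{-1}$ per Cu, the value $\gamma=0.33$ K requires $n_ip_0\sim3\times10^{-5}$ per Cu. This is of the order allowed by the quoted purity, better than 99.99% [2].

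The mechanism can be tested. The crossover from $T^2$ to $T$ should scale as $n_i$, whereas the gapless scale of the unitary model varies as $n_i^{1/2}$. Tunneling spectra should show defect resonances spread continuously down to zero bias.

Three limitations remain for YBCO.

- The distribution must be roughly flat over $|c|\lesssim M$, and $M\approx0.24$ at $\omega=0.1\Delta_0$. We have not identified the chemical origin of such a spread.
- YBCO is orthorhombic. An s-wave admixture gives point defects a fixed $c_2=\langle{\rm sgn}\,\Delta_\phi\rangle$, so none resonates once $M<|c_2|$. The linear law can then hold only above that scale. Born-like spectra are in fact observed at the lowest temperatures [19], but we have not tested this connection quantitatively.
- The residual conductivity in Eq. (11) is still $\sigma_{00}$. The larger values extrapolated from experiment [5] are not explained.

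## VI. Conclusions

Our results hold within the self-consistent t-matrix approximation for point defects, and within Boltzmann theory for extended ones. Localization corrections and inelastic scattering are omitted. The answers to our questions are as follows.

1) Point scatterers can give a Drude conductivity linear in $T$. A smooth nonzero density of scattering strengths at resonance is sufficient. The width is $2n_ip_0/N_0$, and Eq. (11) gives the full crossover to the universal limit.

2) A nonzero density at resonance is also necessary, in the sense of Eq. (18). No finite mixture of species suffices. In the pure limit the dc conductivity always lies between $T^2$ and $T^0$, and every intermediate exponent occurs.

3) The law holds for mirror-symmetric defects of any finite range that meet the resonance conditions of Section IV, including those that suppress the order parameter. Vertex corrections vanish at low energy.

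4) The theory yields the constant-plus-linear rate inferred from experiment, at a plausible defect density. A quantitative account of YBCO would also have to include its orthorhombic gap and explain its residual conductivity.
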